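\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}^{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mor}{Mor}

\title[Symplectic invariance of rational connectedness]
{A direct proof of the symplectic invariance of rational connectedness for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a new proof of Zhiyu Tian's theorem that a smooth projective $3$-fold which is symplectic deformation equivalent to a rationally connected one is rationally connected. The proof counts simple pseudoholomorphic spheres on the given $3$-fold, all with positive sign. It needs no other birational model of the $3$-fold, no blow-up or degeneration formula, and no virtual fundamental class.
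\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the symplectic structure of a complex projective $3$-fold detects its rational curves. We begin with the notions involved.

\begin{defn}
A smooth projective variety $X$ is \emph{uniruled} (resp. \emph{rationally connected}) if a general point (resp. a general pair of points) lies on a rational curve. A non-constant morphism $f:\p\to X$ is \emph{free} (resp. \emph{very free}) if $f^*T_X$ is globally generated (resp. ample).
\end{defn}

\begin{defn}
Smooth projective varieties $X$ and $X'$ are \emph{symplectic deformation equivalent} if, after identifying them by a diffeomorphism, a K\"ahler form of $X$ can be joined to a K\"ahler form of $X'$ by a path of symplectic forms.
\end{defn}

Koll\'ar \cite{Kol98} and Ruan \cite{Ruan} showed that this equivalence preserves uniruledness, which led to the following conjecture.

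\begin{conj}[Koll\'ar \cite{Kol98}]
Symplectic deformation equivalence preserves rational connectedness.
\end{conj}

Voisin \cite{Voisin} proved it for $3$-folds that are Fano or have $b_2\leq 2$. A recent preprint of Wu \cite{Wu} treats Fano varieties of any dimension. The full $3$-dimensional case is the main theorem of \cite{Tian}, and it is the statement we reprove.

\begin{thm}[Tian]\label{thm:main}
Let $X$ and $X'$ be symplectic deformation equivalent smooth projective $3$-folds. If one of them is rationally connected, so is the other.
\end{thm}

We know of two earlier proofs. Both compute an invariant on a convenient birational model and then compare that model with $X$. Tian makes the comparison through weak factorization and the correspondence of Hu--Li--Ruan \cite{HLR}, which rests on relative and descendant invariants, the degeneration formula and virtual localization. Wu and Zhou \cite{WZ} use weak factorization, the minimal model program for $3$-folds and Iritani's decomposition theorem for blow-ups \cite{Iritani}. They obtain the stronger conclusion that $X$ has a non-zero invariant with two point insertions, which we do not address.

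Our proof has no comparison step. Its ingredients are standard facts on rational curves, the geometry of ruled surfaces, and compactness and transversality for simple $J$-holomorphic spheres.

Here is the idea. Suppose that $X$ is rationally connected and $X'$ is not. As Voisin showed, an open subset of $X$ is then fibered over a surface in rational curves $C$, and it suffices to find a non-zero count of curves which meet a general fiber and whose class is not a multiple of $C$. The obstacle is the contribution of reducible curves. We exclude these by showing that the area is too small to allow them. Choose an ample class $A$ with $A\cdot C=2$ and write
\[
A=L+(-K_X),\qquad L=K_X+A.
\]
The $L$-degree has a positive minimum $\ell$ on free curves not contained in fibers (Section~\ref{sec:horizontal}). Next we perturb the complex structure near a few general fibers, in the fiber direction only. A curve crossing these fibers still has $L$-degree at least $\ell$, and now its $(-K_X)$-degree is at least the number of conditions it satisfies. We count curves in a class for which both bounds are attained. No area is left for further components, and every sign turns out to be positive (Section~\ref{sec:invariance}).

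Several ideas are borrowed. Section~\ref{sec:reduction} consists of the Koll\'ar--Ruan argument, run with several points, and Voisin's reduction. Counting sections over a curve through general points of the base is the method of \cite{Voisin} and \cite{Tian} when the fibration is a morphism. Wilson \cite{Wilson} computed invariants of Calabi--Yau $3$-folds by perturbing the complex structure near a ruled surface. The sign computation uses the automatic transversality of Gromov \cite{Gromov} and Hofer--Lizan--Sikorav \cite{HLS}. What we believe to be new is the use of $L$, together with the fiberwise perturbation, to rule out degenerations on $X$ itself.

\section{Reduction to a conic fibration}\label{sec:reduction}

\subsection{Counting curves}

A closed symplectic manifold $M$ of real dimension at most $6$ is semipositive. Its genus zero Gromov--Witten invariants $\langle\,\cdots\rangle_\beta$ are therefore signed counts of simple $J$-spheres for a generic tame $J$, and they are invariant under deformation of the symplectic form \cite[Chapters 6 and 7]{MS}. We always take $\beta\neq0$, and we denote an insertion by a cycle representing it.

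Let $J$ be any tame almost complex structure, and let $B_1,\dots,B_k$ be disjoint closed $J$-complex submanifolds. For a non-constant $J$-sphere $u$ with $u(p_i)\in B_i$, let $D_u$ be the linearized Cauchy--Riemann operator and put
\begin{align*}
\mcD_u:\ \Omega^0(u^*TM)\oplus\bigoplus_i T_{p_i}\p&\longrightarrow
\Omega^{0,1}(u^*TM)\oplus\bigoplus_i (TM/TB_i)_{u(p_i)},\\
(\xi,(v_i))&\longmapsto\bigl(D_u\xi,\ (\xi(p_i)+du(v_i))\bigr).
\end{align*}
The usual Sobolev completions are understood. We call $u$ \emph{regular} if $\mcD_u$ is onto. The kernel of $\mcD_u$ contains the $6$-dimensional space of infinitesimal reparametrizations, and the expected real dimension of the moduli space is $\operatorname{ind}\mcD_u-6$. We use the following consequences of Gromov compactness, the implicit function theorem and the definition of the orientation \cite[Chapters 3, 5 and 7]{MS}.

\begin{itemize}
\item[(G1)] If no genus zero stable $J$-map of class $\beta$ meets all the $B_i$, then every invariant $\langle B_1,\dots,B_k,\dots\rangle_\beta$ vanishes.
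\item[(G2)] Suppose that the expected dimension is zero, and that every $k$-pointed genus zero stable $J$-map of class $\beta$ through the $B_i$ has smooth domain and is simple and regular. Then these maps are finite in number and $\langle B_1,\dots,B_k\rangle_\beta$ is their signed count.
\item[(G3)] In (G2), the sign of $u$ is $+1$ if $\mcD_u$ stays onto when the antilinear part of $D_u$ is multiplied by any $t\in[0,1]$. In particular all signs are $+1$ if $J$ is integrable.
\end{itemize}

\subsection{Curves through very general points}

Let $X$ be a smooth projective variety. It has a very free curve if it is rationally connected \cite[IV.3]{Kol96}. We also need the following facts from \cite[II.3 and II.7]{Kol96}.

\begin{itemize}
\item[(F1)] Let $(x_1,\dots,x_n)\in X^n$ be very general. If $f:\p\to X$ is non-constant and $f(p_i)=x_i$ for all $i$ in a non-empty set $I$, then $f$ is free and the map
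\[
H^0(f^*T_X)\oplus\bigoplus_{i\in I}T_{p_i}\p\longrightarrow\bigoplus_{i\in I}T_{x_i}X
\]
is onto. (The surjectivity is generic smoothness for the countably many evaluation maps of pointed free curves.)
\item[(F2)] The general member of a dominant family of rational curves is free. The deformations of a free curve dominate $X$, and a general one misses any given closed subset of codimension at least $2$.
\item[(F3)] A free (resp. very free) curve with free curves attached at distinct points can be smoothed to a free (resp. very free) curve.
\end{itemize}

\begin{lem}[Koll\'ar, Ruan]\label{lem:KR}
Let $X$ be a smooth projective $3$-fold and $\Gamma$ a rational curve through $m\geq1$ very general points. Suppose that every genus zero stable map of class $[\Gamma]$ through these points has just one non-constant component, which is birational onto its image. Then some invariant of class $[\Gamma]$ with $m$ point insertions is positive.
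\end{lem}

\begin{proof}
The points are distinct, so stability excludes constant components. By (F1), the $m$-pointed maps through the points form a non-empty smooth projective scheme of the expected dimension, say $k$. Each image curve occurs finitely often in it. Impose incidence with $k$ general complete intersections of two very ample divisors. These are disjoint from each other and from the points. A complete positive-dimensional family of curves sweeps out at least a surface, so each condition cuts out a non-empty divisor. By Bertini's theorem we are left with a non-empty finite set of regular maps. Now apply (G2) and (G3).
\end{proof}

\subsection{The fibration}

\emph{For the rest of the paper we assume that Theorem~\ref{thm:main} fails, with $X$ rationally connected and $X'$ not.}

Lemma~\ref{lem:KR} applies to a rational curve of least degree through a very general point of $X$. Hence $X'$ is uniruled, by (G1). Consider the maximal rationally connected fibration of $X'$ \cite[IV.5]{Kol96}. It is a proper morphism on a dense open subset, its general fiber is rationally connected, and a very general fiber contains every rational curve that meets it. Its base is not uniruled \cite{GHS}, and here has dimension $1$ or $2$. Since $b_1(X')=b_1(X)=0$, the base cannot be a curve of positive genus. So it is a surface.

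A general fiber is thus a smooth rational curve with trivial normal bundle. Denote its class by $C$. A genus zero stable map meeting a very general fiber has image in that fiber. By (G1)--(G3),
\begin{equation}\label{eq:vanishing}
\begin{gathered}
c_1\cdot C=2,\qquad \langle pt\rangle_C=1,\qquad \langle pt,pt,\dots\rangle_\beta=0\ \text{ for all }\beta,\\
\langle pt,\dots\rangle_\beta=\langle C,\dots\rangle_\beta=0\quad\text{unless }\beta\in\ZZ_{>0}\,C.
\end{gathered}
\end{equation}
These statements are deformation invariant, so they hold on $X$. We make no further use of $X'$.

As $\langle pt\rangle_C\neq0$, the class $C$ is effective on $X$. Let $A$ be any ample $\QQ$-divisor on $X$, scaled so that $A\cdot C=2$.

\begin{lem}\label{lem:bound}
An effective $1$-cycle on $X$ with rational components which passes through $n$ very general points has $A$-degree at least $2n$.
\end{lem}

\begin{proof}
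Call an irreducible rational curve \emph{cheap} if it contains exactly $m$ of the points and has degree less than $2m$. A cycle violating the bound has a cheap component, so it suffices to show that no curve is cheap.

Otherwise let $\Gamma$ be a cheap curve of least degree, containing $m$ of the points. The image of any genus zero stable map of class $[\Gamma]$ through these $m$ points has a cheap component, which by minimality takes up the whole degree. So Lemma~\ref{lem:KR} applies. Then \eqref{eq:vanishing} forces $m=1$ and $[\Gamma]\in\ZZ_{>0}\,C$. Hence $A\cdot\Gamma\geq2$, a contradiction.
\end{proof}

\begin{lem}[Voisin]\label{lem:fibration}
There are a dense open subset $U\subset X$ and a smooth proper morphism $\phi:U\to V$ onto a smooth quasi-projective surface, whose fibers are rational curves of class $C$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bound} and (F1), a stable map of class $C$ through a very general point is irreducible, birational onto its image and regular. As $\langle pt\rangle_C=1$, there is exactly one.

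A free map $f$ of class $C$ has $f^*T_X\cong\OO(2)\oplus\OO\oplus\OO$, so it is an immersion with trivial normal bundle. Such maps, up to reparametrization, form a smooth quasi-projective scheme $V$ of pure dimension $2$, and the universal curve $U\to V$ is \'etale over $X$. A very general point of $X$ has a single preimage. So $U\to X$ is an open immersion by Zariski's main theorem.
\end{proof}

Fix a smooth projective surface $\Sigma\supset V$. Let $F\subset T_X$ be the saturated subsheaf extending $\ker d\phi$. Being reflexive of rank one, it is a line bundle, and $F\cdot C=2$. It is a subbundle outside a closed set $Z\subset X\setminus U$ of codimension at least $2$.

\section{Horizontal curves}\label{sec:horizontal}

\begin{defn}
A map $f:\p\to X$ is \emph{horizontal} if its image meets $U$ and $\phi\circ f$ is not constant.
\end{defn}

For a horizontal morphism $f$ there is a divisor $H$ with
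\begin{equation}\label{eq:H}
H\cdot C=0<H\cdot f.
\end{equation}
Indeed, take the closure of the preimage of a curve in $V$ which meets the image of $\phi\circ f$ without containing it. In particular $[f]$ is not a multiple of $C$.

Put $L=K_X+A$, so that $L\cdot C=0$. This section establishes the following.

\begin{prop}\label{prop:positive}
The $L$-degrees of free horizontal curves have a minimum $\ell$, and $\ell>0$.
\end{prop}

\subsection{Ruled surfaces}

Let $g:\p\to\Sigma$ be a non-constant morphism whose image meets $V$. Resolve the singularities of the closure of $g^{-1}(V)\times_VU$ in $\p\times X$. This gives a smooth projective surface $S=S_g$ with a ruling $S\to\p$ and a morphism $e:S\to X$. On $S$ we write $C$ for the fiber class and $A$ for the nef divisor $e^*A$.

We recall some elementary properties of such a surface. It is a Hirzebruch surface blown up finitely many times, so the components of its fibers are rational. A class orthogonal to all of these components is a multiple of $C$. Given a section $\tau$, one can blow $S$ down to a Hirzebruch surface by contracting only curves disjoint from $\tau$. Finally, for $\alpha=\tau+kC$ with $k\in\ZZ$, adjunction and $(K_S+A)\cdot C=0$ give
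\begin{equation}\label{eq:adjunction}
\alpha^2=\tau^2+2k,\qquad -K_S\cdot\alpha=\alpha^2+2,\qquad
A\cdot\alpha=(K_S+A)\cdot\tau+\alpha^2+2.
\end{equation}

\begin{lem}\label{lem:section}
Let $\sigma$ be a free curve in $S$ with $d=\sigma\cdot C>0$. Then there is a section $\tau$ with $d\,(K_S+A)\cdot\tau\leq(K_S+A)\cdot\sigma$.
\end{lem}

\begin{proof}
A fiber component $E$ with $(K_S+A)\cdot E<0$ is not a whole fiber and has $K_S\cdot E<0$. So it is a $(-1)$-curve. Contract it and repeat, noting that the push-forward of $A$ remains nef. We reach a surface $S'$ on which $K+A$ is non-negative on every fiber component, hence zero on each, hence numerically equal to $cC$ for some $c$.

Thus $K_S+A\equiv cC+N$, where $N$ is effective and contracted to finitely many points of $S'$. As $\sigma$ is free, $(K_S+A)\cdot\sigma\geq cd$. A general sufficiently positive section of $S'$ misses those points, and its preimage $\tau$ has $(K_S+A)\cdot\tau=c$.
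\end{proof}

\begin{lem}\label{lem:family}
Let $f_0$ be a free horizontal curve. There is an integer $r\geq1$, with $r\geq2$ if $f_0$ is very free, such that the following holds. For very general $x_1,\dots,x_r\in X$, there are a map $g:\p\to\Sigma$ through $\phi(x_1),\dots,\phi(x_r)$ and a free curve $\sigma$ in $S=S_g$ such that $\sigma\cdot C>0$, the curve $e\circ\sigma$ misses $Z$, and
\[
(K_S+A)\cdot\sigma\leq L\cdot f_0+r-1.
\]
\end{lem}

\begin{proof}
Attaching fibers and smoothing does not change the $L$-degree, so we may assume $F\cdot f_0\geq0$. Let $\mcK$ be a dense open subset of the component of $\Mor(\p,X)$ containing $f_0$, consisting of free horizontal maps that miss $Z$. It has dimension $-K_X\cdot f_0+3$. For $f\in\mcK$, let $\Gamma_f\subset\Sigma$ be the image of the extended map $\phi\circ f:\p\to\Sigma$. After shrinking $\mcK$, both $f\mapsto\phi\circ f$ and $f\mapsto\Gamma_f$ are smooth morphisms onto their images.

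Let $r$ be the dimension of the family of curves $\Gamma_f$. These curves pass through a general point, and through two if $f_0$ is very free. This gives the lower bounds for $r$. An $r$-dimensional family of distinct irreducible curves on a surface has a member through $r$ general points. So choose a member $\Gamma$ through the points $\phi(x_i)$, and let $g$ be its normalization.

Consider an irreducible component of $\{f\in\mcK:\Gamma_f=\Gamma\}$. It has dimension $-K_X\cdot f_0+3-r$. Its members lift uniquely to $S$, since $e$ is an embedding over the smooth points of $\Gamma\cap V$. The fiber of $f\mapsto\phi\circ f$ through a member $f$ is smooth with tangent space $H^0(f^*F)\neq0$. So $f$ moves with $\phi\circ f$ fixed, and the lifts dominate $S$. A general lift $\sigma$ is therefore free in $S$, and
\[
-K_S\cdot\sigma+2=\dim_\sigma\Mor(\p,S)\geq-K_X\cdot f_0+3-r.
\]
Since $A\cdot\sigma=A\cdot f_0$, this is the required inequality.
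\end{proof}

\subsection{Positivity of the adjoint divisor}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
First let $f_0$ be very free and general. Take $r\geq2$, $x_i$, $S$ and $\sigma$ from Lemma~\ref{lem:family}, then $\tau$ and $d$ from Lemma~\ref{lem:section}. Put $c=(K_S+A)\cdot\tau$, and choose $\alpha=\tau+kC$ with $\alpha^2\in\{r-1,r\}$.

We have $h^2(\alpha)=0$ because $(K_S-\alpha)\cdot C<0$. So Riemann--Roch gives $h^0(\alpha)\geq\alpha^2+2>r$, and some divisor in $|\alpha|$ passes through a preimage of each $x_i$. It consists of a section and fiber components, all rational. Lemma~\ref{lem:bound}, applied to its push-forward, and \eqref{eq:adjunction} give
\[
2r\leq A\cdot\alpha\leq c+r+2.
\]
Hence $c\geq r-2\geq0$, and $L\cdot f_0\geq dc-r+1\geq-1$. Thus every very free curve has $L$-degree at least $-1$.

Now let $f$ be free and horizontal. By (F2) and (F3), $[f_0]+k[f]$ is the class of a very free curve for every $k\geq0$. Hence $L\cdot f\geq0$. This holds for every ample $\QQ$-divisor $A$ with $A\cdot C=2$. Apply it to $A-tH$, with $H$ as in \eqref{eq:H} and $t>0$ small and rational. We get $L\cdot f\geq tH\cdot f>0$. The minimum exists because $L$ is a $\QQ$-divisor.
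\end{proof}

\section{Symplectic invariance}\label{sec:invariance}

Apply Lemma~\ref{lem:family} to a free horizontal curve of $L$-degree $\ell$, and fix the resulting $r$, $x_1,\dots,x_r$, $S$ and $\sigma$. Let $C_i$ be the fiber of $\phi$ through $x_i$. We will contradict \eqref{eq:vanishing} by counting curves that meet $C_1,\dots,C_r$.

\subsection{Perturbation along the fibers}

Let $J_0$ be the complex structure of $X$, and let $\Delta\subset V$ be a compact neighborhood of the points $\phi(x_i)$. For a smooth antilinear bundle map $\nu:\phi^*T_V\to F|_U$ supported in $\phi^{-1}(\Delta)$, put
\[
J_\nu=J_0+\nu\circ d\phi.
\]
This is an almost complex structure on $X$. It agrees with $J_0$ on $\ker d\phi$ and outside $\phi^{-1}(\Delta)$, and $\phi$ is $J_\nu$-holomorphic. The pull-back of $\nu$ defines in the same way an almost complex structure on $S$, for which $e$ is holomorphic. We take $\nu$ so small that both structures are tamed by fixed K\"ahler forms, the one on $X$ being of class $A$.

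\begin{prop}\label{prop:area}
There are arbitrarily small $\nu$ with the following property. Let $u$ be a simple horizontal $J_\nu$-sphere meeting $m\geq1$ of the fibers $C_i$. Then
\[
L\cdot u\geq\ell\qquad\text{and}\qquad -K_X\cdot u\geq m.
\]
If $u$ passes through $x_1$, then $-K_X\cdot u\geq m+1$.
\end{prop}

We first describe a horizontal $J_\nu$-sphere $u$ for arbitrary $\nu$. Near $P=u^{-1}(X\setminus U)$ the map $u$ is holomorphic in the ordinary sense, so $P$ is finite. The map $g=\phi\circ u$ is holomorphic off $P$. Because $\phi$ is rational, it extends to a morphism $g:\p\to\Sigma$. We have $g^{-1}(V)=\p\setminus P$, since $\phi$ is proper over $V$.

The natural map $u^*F\to u^*TX$ is injective off $P$ and holomorphic near $P$. Its image therefore extends to a complex line subbundle $F_u$, and
\begin{equation}\label{eq:Fu}
\deg F_u\geq F\cdot u.
\end{equation}
Let $Q_u=u^*TX/F_u$. This is a holomorphic vector bundle: off $P$ it is identified with $g^*T_V$ by $d\phi$, and near $P$ it is a quotient of holomorphic bundles. Since $\phi$ is $J_\nu$-holomorphic, the operator $D_u$ preserves $F_u$ and induces the Dolbeault operator of $Q_u$.

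The next lemma compares $u$ with an algebraic curve.

\begin{lem}\label{lem:shadow}
Let $u$ be a horizontal $J_\nu$-sphere with $u(p_i)\in C_i$ for all $i$ in a non-empty set $I$. Then $L\cdot u\geq\ell$, $H^1(Q_u)=0$, and the map
\[
H^0(Q_u)\oplus\bigoplus_{i\in I}T_{p_i}\p\longrightarrow\bigoplus_{i\in I}T_{\phi(x_i)}V,
\qquad(\xi,(v_i))\longmapsto(\xi(p_i)+dg(v_i)),
\]
is onto.
\end{lem}

\begin{proof}
The map $u$ lifts to a smooth section $\tilde u$ of $S_g\to\p$, holomorphic near $P$. Choose an algebraic section $s$ which agrees with $\tilde u$ to high order at each point of $P$, and whose image $f:\p\to X$ satisfies $f(p_i)=x_i$ for $i\in I$. As $S_g$ is birational to $\p\times\p$ over $\p$, this amounts to prescribing finitely many truncated Laurent expansions of a rational function. The curve $f$ is horizontal, and it is free by (F1).

All reducible fibers of $S_g$ lie over $P$. So $s$ and $\tilde u$ have the same intersection number with every fiber component, and their classes differ by a multiple of $C$. Hence $L\cdot u=L\cdot f\geq\ell$.

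Off $P$, both $Q_u$ and $Q_f$ equal $g^*T_V$. At a point of $P$, choose algebraic local coordinates on $X$ and $\Sigma$. The stalk of $Q_u$ is the module of meromorphic sections of $g^*T_\Sigma$ spanned by the columns of the Jacobian matrix of $\phi$ along $u$. The entries of that matrix are rational functions on $X$, regular along the punctured arc. So replacing $u$ by $f$ changes the columns only to high order. By Nakayama's lemma this does not change the module they span, which has full rank.

Thus $Q_u=Q_f$ is a quotient of $f^*T_X$, and the remaining assertions follow from (F1).
\end{proof}

In the situation of the lemma, take the constraints $B_i=C_i$ for $i\in I$ and put $\delta=0$. If $1\in I$ and $u(p_1)=x_1$, we may instead take $B_1=\{x_1\}$, and then we put $\delta=1$. The operator $\mcD_u$ restricts to
\[
\mcD_u^F:\ \Omega^0(F_u)\longrightarrow\Omega^{0,1}(F_u)\oplus(F_{x_1})^{\oplus\delta}.
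\]
Lemma~\ref{lem:shadow} shows that
\begin{equation}\label{eq:quotient}
\text{the operator induced by $\mcD_u$ on the quotients is complex linear and onto.}
\end{equation}
This is why perturbing along the fibers is enough.

\begin{proof}[Proof of Proposition~\ref{prop:area}]
The bound on $L\cdot u$ is in Lemma~\ref{lem:shadow}. Fix a homology class, $I$ and $\delta$. Consider the space of triples $(\nu,u,(p_i))$, where $u$ is a simple horizontal $J_\nu$-sphere in this class satisfying the constraints. The linearization of its defining equations is $\mcD_u$ plus the term $\frac12\dot\nu(u)\circ dg\circ j$. Here $\dot\nu$ is a variation of $\nu$ and $j$ is the complex structure of $\p$. This term lies in $\Omega^{0,1}(F_u)$.

We claim that the linearization is onto. By \eqref{eq:quotient}, it suffices to show that these terms span the cokernel of $\mcD^F_u$. Let $(\eta,\lambda)$ be a functional on the target of $\mcD^F_u$ which annihilates its image and all these terms. Away from the marked points, $\eta$ is a smooth solution of the adjoint equation.

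Suppose $\eta\neq0$. By unique continuation its zeros there are isolated. The injective points of the simple curve $u$ form a dense open set. So close to one of the $p_i$ there is an unmarked injective point $z$ with $\eta(z)\neq0$ and $dg(z)\neq0$. A suitable $\dot\nu$ supported near $u(z)$ then pairs non-trivially with $\eta$, a contradiction. Hence $\eta=0$. Then $\lambda=0$ as well, because a section of $F_u$ can take any value at $p_1$. This proves the claim.

The usual Sard--Smale argument \cite[Sections 3.2 and 3.4]{MS} now shows that for generic smooth $\nu$ all these $u$ are regular, simultaneously for the countably many choices of class, $I$ and $\delta$. For such $\nu$,
\[
0\leq\operatorname{ind}\mcD_u-6=2\,(-K_X\cdot u-|I|-\delta).\qedhere
\]
\end{proof}

\subsection{A positive invariant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $J=J_\nu$ as in Proposition~\ref{prop:area}.

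\emph{Step 1: the class.}
Let $d=\sigma\cdot C$, and let $\tau$ be a section of $S$ as in Lemma~\ref{lem:section}. If $d=1$ we take $\tau=\sigma$. Choose $\alpha=\tau+kC$ with $\alpha^2=\eps-1$, where $\eps\in\{0,1\}$, and put $\beta=e_*\alpha$. By \eqref{eq:H}, applied to $e\circ\tau$, the class $\beta$ is not a multiple of $C$. By \eqref{eq:adjunction} and Lemmas~\ref{lem:section} and~\ref{lem:family},
\begin{equation}\label{eq:upper}
A\cdot\beta\ \leq\ \frac{\ell+r-1}{d}+1+\eps\ \leq\ \ell+r+\eps.
\end{equation}
The second inequality is strict unless $d=1$. The constraints are $B_i=C_i$, except that $B_1=\{x_1\}$ when $\eps=1$.

\emph{Step 2: some stable $J$-map of class $\beta$ meets the constraints.}
Let $\tilde B_1\subset S$ be a fiber mapping onto $C_1$ if $\eps=0$, and a point mapping to $x_1$ if $\eps=1$. We claim that $\langle\tilde B_1\rangle_\alpha=1$ on $S$.

The class $\alpha$ is pulled back from a Hirzebruch surface, on which it has square $\eps-1$ and degree $1$ on the fibers. Deform that ruled surface to $\FF_{1-\eps}$, and move the centers of the blow-ups to distinct general points. Then $\alpha$ becomes the class of the negative section of $\FF_1$, or of the second ruling of $\FF_0$. In either case exactly one curve meets a general constraint, and it is regular. This proves the claim.

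By (G1), there is a stable map of class $\alpha$ through $\tilde B_1$ for the perturbed structure on $S$. It meets every fiber because $\alpha\cdot C=1$. Compose it with $e$ and stabilize.

\emph{Step 3: every such map is irreducible and simple.}
Take an $r$-pointed genus zero stable $J$-map of class $\beta$ through the $B_i$. A component that meets $C_i$ and is not horizontal maps into $C_i$. The domain is connected and $\beta$ is not a multiple of $C$, so each $C_i$ is met by a horizontal component.

Let $u_1,\dots,u_n$ be the simple spheres underlying the horizontal components that meet some $C_i$. If $\eps=1$ and none of them passes through $x_1$, a further component covers $C_1$. Since $A=L-K_X$, Proposition~\ref{prop:area} would then give $A\cdot\beta\geq\ell+r+2$, contrary to \eqref{eq:upper}. So the $u_j$ together meet all the constraints, and Proposition~\ref{prop:area} gives
\[
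A\cdot\beta\ \geq\ \sum_jA\cdot u_j\ =\ \sum_jL\cdot u_j+\sum_j(-K_X)\cdot u_j\ \geq\ n\ell+r+\eps.
\]
Compare this with \eqref{eq:upper}. As $\ell>0$, we get $n=1$ and equality throughout. Every non-constant $J$-sphere has positive $A$-degree, so the map has a single non-constant component, and that component is simple. There are no constant components because the $B_i$ are disjoint.

Such a map exists by Step 2, so the equalities have two further consequences. First, $-K_X\cdot\beta=r+\eps$, which says that the expected dimension is zero. Second, $d=1$, so that $\tau=\sigma$.

\emph{Step 4: every such map $u$ is regular and has sign $+1$.}
The normal bundle of the section $\sigma$ is the restriction to $\sigma$ of the vertical tangent bundle of $S$. As $e\circ\sigma$ misses $Z$, the pull-back of $F$ is a subbundle of $(e\circ\sigma)^*T_X$. The differential of $e$ gives a non-zero map from the normal bundle to this subbundle. Hence $F\cdot e_*\sigma\geq\sigma^2$. Adding $C$ increases both sides by $2$, so \eqref{eq:Fu} yields
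\[
\deg F_u\ \geq\ F\cdot\beta\ \geq\ \alpha^2\ =\ \eps-1.
\]

On a line bundle of degree $b\geq-1$ over $\p$, every real linear Cauchy--Riemann operator is onto. Its kernel has real dimension $2b+2$, and a non-zero element of the kernel has at most $b$ zeros (\cite{HLS}, \cite[Appendix C]{MS}). If $b\geq0$, evaluation of the kernel at $b+1$ distinct points is therefore bijective, so evaluation at $p_1$ is onto.

Now multiply the antilinear part of $D_u$ by $t\in[0,1]$. The resulting operator still preserves $F_u$, and $\mcD^F_u$ (with $\delta=\eps$) stays onto by the previous paragraph. By \eqref{eq:quotient}, the operator on the quotients is unchanged and onto. So $\mcD_u$ is onto for every $t$, and (G3) applies.

By (G2) and Steps 2--4,
\[
\langle B_1,\dots,B_r\rangle_\beta>0.
\]
Here $B_1$ is a point or a curve of class $C$, and $\beta$ is not a multiple of $C$. This contradicts \eqref{eq:vanishing}. Therefore $X'$ is rationally connected.
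\end{proof}

\end{document}
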